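\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{\bf On the Thomas--Fermi ground state \\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ground state of the Gross--Pitaevskii equation with an
isotropic harmonic potential. Gallo and Pelinovsky proved that, in the
Thomas--Fermi limit, it has a uniform expansion to all orders whose
leading term is the Hastings--McLeod solution of the Painlev\'e-II
equation. We give a short proof of this theorem by showing that the
truncated expansion, shifted up or down by a constant, is a barrier on
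the whole space. The proof uses no refined asymptotics of the
Hastings--McLeod solution, and it works in every dimension.
\end{abstract}

\section{Introduction}

A repulsive Bose--Einstein condensate in an isotropic harmonic trap is
described, at rest, by the stationary Gross--Pitaevskii equation
\begin{equation}
\label{GP}
P_\eps(\eta):=-\eps^2\Delta\eta+(|x|^2-1)\eta+\eta^3=0,\quad x\in\R^d,
\end{equation}
where $\eps>0$ is small in the Thomas--Fermi regime. By a ground state
we mean a positive classical solution $\eta_\eps$ of (\ref{GP}) for which
the energy
$$
E_\eps(\eta_\eps)=\int_{\R^d}\Big(\eps^2|\nabla\eta_\eps|^2
+(|x|^2-1)\eta_\eps^2+\frac12\eta_\eps^4\Big)dx
$$
is finite. As $\eps\to0$, the ground state approaches
$\max(1-|x|^2,0)^{1/2}$; see Ignat \& Millot \cite{IM} for $d=2$. This
limit is not differentiable on the unit sphere, near which $\eta_\eps$
develops a layer. In the variables
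\begin{equation}
\label{scaling}
\eta_\eps(x)=\eps^{1/3}\nu_\eps(y),\quad y=y(x)=\frac{1-|x|^2}{\eps^{2/3}},
\end{equation}
the layer is formally governed by the Painlev\'e-II equation
\begin{equation}
\label{P2}
4\nu''(y)+y\nu(y)-\nu^3(y)=0,\quad y\in\R,
\end{equation}
as in the work of Dalfovo, Pitaevskii \& Stringari \cite{DPS}. The
relevant solution $\nu_0$ of (\ref{P2}) is that of Hastings \& McLeod
\cite{HM}.

The main theorem of Gallo \& Pelinovsky \cite[Theorem 1]{GP} gives, for
$d=1,2,3$, a uniform expansion of $\nu_\eps$ in powers of $\eps^{2/3}$
which starts with $\nu_0$. In their proof, the complete asymptotic
series of $\nu_0$, taken from the Riemann--Hilbert theory \cite{FIKN},
is propagated to all the coefficients. The remainder is found by a
contraction argument in $\eps$-dependent weighted spaces, and is bounded
pointwise with the help of a theorem of Shen \cite{Sh} on Schr\"odinger
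operators. Positivity of the solution is proved last. Karali \& Sourdis
\cite{KS} later described the layer for non-radial traps in the plane,
again by a perturbation argument, and remarked that good sub- and
supersolutions seem hard to construct near the layer.

A central step in \cite{GP} is the positivity of the potential in the
linearization of (\ref{P2}),
$$
M_0=-4\partial_y^2+W_0(y),\quad W_0(y)=3\nu_0^2(y)-y.
$$
It is obtained there in six steps of explicit estimates. Other proofs
were given by Duits \& Holcomb \cite{DH} and by Goh, Kaper, Scheel \& Vo
\cite[Appendix A]{GKSV}, the latter using a lower bound on $\nu_0(0)$
due to Hastings.

We prove here the expansion (Theorem \ref{main} in Section 2) by the
maximum principle. The argument has three parts.
\begin{itemize}
\item One Sturm comparison with a Gaussian gives $2\nu_0^2>y$, which is
stronger than $W_0>0$.
\item Comparison with powers of $|y|$ shows that solving $M_0u=f$ gains
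one power of decay. One induction then bounds all derivatives of all
the coefficients, including $\nu_0$.
\item The ground state is found between two explicit Gaussians, so it is
positive and decaying from the outset. Since $W_0>0$, large
\emph{constants} are barriers for the remainder.
\end{itemize}
Besides standard elliptic theory, we quote only the existence,
uniqueness and monotonicity of $\nu_0$. The three lemmas stated in
Section 2 are proved in Sections 3, 4 and 5.

The tools themselves are classical. Turning a formal expansion into
barriers by modifying it at its last order is the asymptotic method of
differential inequalities; see Nefedov \cite{Ne}. Barriers of lower
accuracy were used for (\ref{GP}) in \cite{IM}. Lemma \ref{comparison}
is a variant of the comparison principle for sublinear problems
\cite{BO}, and we prove it by the scaling device of Krasnosel'skii
\cite{Kr}. Two ingredients of Section 3 already occur in
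\cite[Section 6]{GP}: the second derivative test at a minimum, and the
fact that a solution which is too steep cannot stay positive (see also
\cite{DH}). It is the Gaussian comparison function that lets us
combine them in a single step.

\paragraph{Notations.}
We set $\delta=\eps^{2/3}$ and assume $0<\eps<1/d$ throughout.
\begin{itemize}
\item $B$ is the closed unit ball of $\R^d$, and
$J_\eps=(-\infty,\delta^{-1}]$ is the range of $y(x)$.
\item $a\lesssim b$ means $a\leq Cb$ with $C$ independent of $\eps$ and
$y$, and $H^\infty(\R)=\bigcap_{s\geq0}H^s(\R)$.
\item A continuous function $f$ on $\R$ is \emph{tempered} if
$|f(y)|\lesssim(1+|y|)^p$ for some $p$.
\item $X^\alpha$ is the space of continuous functions on $\R$ which are
$\mathcal{O}(y^\alpha)$ as $y\to+\infty$ and $\mathcal{O}(|y|^{-j})$ for
every $j$ as $y\to-\infty$. Thus $X^\alpha X^\beta\subset
X^{\alpha+\beta}$ and $yX^\alpha\subset X^{\alpha+1}$. Moreover,
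$X^\alpha\subset L^\infty(\R)$ if $\alpha\leq0$, and
$X^\alpha\subset L^2(\R)$ if $\alpha<-1/2$.
\end{itemize}

\section{Uniform expansion of the ground state}

For $\nu\in\mathcal{C}^2(J_\eps)$, the chain rule gives
\begin{equation}
\label{PQ}
P_\eps\big(\eps^{1/3}\,\nu\circ y\big)=\eps\,Q_\eps(\nu)\circ y,\qquad
Q_\eps(\nu):=-4(1-\delta y)\nu''+2d\delta\nu'-y\nu+\nu^3 .
\end{equation}
Given an integer $N\geq0$, we write
$$
\nu_\eps=U+\delta^{N+1}R_{N,\eps},\qquad U=\sum_{n=0}^N\delta^n\nu_n .
$$
With the convention $\nu_{-1}=0$, the coefficient of $\delta^n$ in
$Q_\eps(U)$, for $0\leq n\leq N$, vanishes if
\begin{equation}
\label{hierarchy}
-4\nu_n''-y\nu_n+\sum_{n_1+n_2+n_3=n}\nu_{n_1}\nu_{n_2}\nu_{n_3}
=-4y\nu_{n-1}''-2d\nu_{n-1}',\quad y\in\R .
\end{equation}
For $n=0$ this is (\ref{P2}). For $n\geq1$ it is the linear equation
\begin{equation}
\label{nun}
M_0\nu_n=F_n,\qquad
F_n:=-\sum_{\substack{n_1+n_2+n_3=n\\ n_1,n_2,n_3<n}}
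\nu_{n_1}\nu_{n_2}\nu_{n_3}-4y\nu_{n-1}''-2d\nu_{n-1}' .
\end{equation}
When these equations hold, $Q_\eps(U)=\delta^{N+1}G$, where
$$
G=4y\nu_N''+2d\nu_N'+\sum_{\substack{n_1+n_2+n_3\geq N+1\\ n_1,n_2,n_3\leq N}}
\delta^{n_1+n_2+n_3-N-1}\nu_{n_1}\nu_{n_2}\nu_{n_3}.
$$
Expanding the cube, we then have for every $R\in\mathcal{C}^2(J_\eps)$
\begin{equation}
\label{identity}
\delta^{-N-1}Q_\eps(U+\delta^{N+1}R)
=-4(1-\delta y)R''+2d\delta R'+W_0R-F_{N,\eps}(y,R),
\end{equation}
where
$$
F_{N,\eps}(y,R)=-G-3(U^2-\nu_0^2)R-3\delta^{N+1}UR^2-\delta^{2N+2}R^3 .
$$
The equation for the remainder is therefore
\begin{equation}
\label{req}
-4(1-\delta y)R_{N,\eps}''+2d\delta R_{N,\eps}'+W_0R_{N,\eps}
=F_{N,\eps}(y,R_{N,\eps}),\quad y\in J_\eps .
\end{equation}
Equations (\ref{nun}) and (\ref{req}) are those of \cite{GP}.

\begin{theo}
\label{main}
Let $d\geq1$, and let $\nu_0$ be the solution of (\ref{P2}) such that
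\begin{equation}
\label{bc}
\nu_0(y)\sim y^{1/2}\ \text{ as }y\to+\infty,\qquad
\nu_0(y)\to0\ \text{ as }y\to-\infty .
\end{equation}
For each $n\geq1$, equation (\ref{nun}) has exactly one solution
$\nu_n\in H^\infty(\R)$. For each $N\geq0$, there are $\eps_N,C_N>0$ with
the following property. If $0<\eps<\eps_N$, equation (\ref{req}) has a
solution $R_{N,\eps}\in\mathcal{C}^\infty(J_\eps)$ such that
$$
\|R_{N,\eps}\|_{L^\infty(J_\eps)}\leq C_N,\qquad
x\mapsto R_{N,\eps}\Big(\frac{1-|x|^2}{\eps^{2/3}}\Big)\in H^2(\R^d),
$$
and
\begin{equation}
\label{expansion}
\eta_\eps(x)=\eps^{1/3}\sum_{n=0}^N\eps^{2n/3}
\nu_n\Big(\frac{1-|x|^2}{\eps^{2/3}}\Big)
+\eps^{2N/3+1}R_{N,\eps}\Big(\frac{1-|x|^2}{\eps^{2/3}}\Big),
\quad x\in\R^d,
\end{equation}
is the unique ground state of (\ref{GP}).
\end{theo}

\begin{rem}
Theorem 1 of \cite{GP} is stated for $d\leq3$, with the bound
$C_N\eps^{-(d-1)/3}$ and without uniqueness of the ground state, so it is
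contained in Theorem \ref{main}. Gallo \cite{G} observed that, for
$d\leq3$, the factor $\eps^{-(d-1)/3}$ can be removed afterwards by
expanding one order further. This factor and the restriction on $d$ come
from Sobolev embeddings, which play no role in our estimate of the
remainder.
\end{rem}

We prove Theorem \ref{main} in three subsections, devoted to the
coefficients, the ground state and the remainder. The following two
classical results will be used.

\begin{prop}[\cite{HM}]
\label{propHM}
Problem (\ref{P2}), (\ref{bc}) has a unique solution
$\nu_0\in\mathcal{C}^\infty(\R)$. This solution is positive and increasing.
\end{prop}

In the normalization $q''=sq+2q^3$ of \cite{HM}, one has
$\nu_0(y)=2^{5/6}q(-2^{-2/3}y)$.

\begin{prop}[\cite{Sa,Ni}]
\label{propSS}
Let $d\geq 1$ and $f\in\mathcal{C}^\infty(\R^d\times\R)$. Let
$u_-\leq u_+$ be smooth functions such that $-\Delta u_-\leq f(x,u_-)$
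and $-\Delta u_+\geq f(x,u_+)$ on $\R^d$. Then $-\Delta u=f(x,u)$ has a
smooth solution on $\R^d$ with $u_-\leq u\leq u_+$.
\end{prop}

This is the method of sub- and supersolutions. Monotone iteration gives
a solution between $u_-$ and $u_+$ on each ball, and interior elliptic
estimates allow the radius to tend to infinity along a subsequence.

\subsection{Construction of $\nu_n$}

We need two lemmas on the operator $M_0$. Their proofs are in Sections 3
and 4.

\begin{lem}
\label{positivity}
For every $y\in\R$, $2\nu_0^2(y)>y$. Consequently, $W_0(y)>|y|/2$ and
$W_{\min}:=\inf_\R W_0>0$.
\end{lem}

\begin{lem}
\label{decay}
Let $u\in\mathcal{C}^2(\R)$ be tempered and let $\alpha\in\R$. If
$M_0u=\mathcal{O}(|y|^\alpha)$ as $y\to+\infty$, then
$u=\mathcal{O}(|y|^{\alpha-1})$ as $y\to+\infty$. The same holds with
$+\infty$ replaced by $-\infty$.
\end{lem}

In particular, a tempered function $u$ with $M_0u\in X^\alpha$ belongs to
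$X^{\alpha-1}$. We shall construct smooth solutions of (\ref{hierarchy})
such that
\begin{equation}
\label{symbol}
\nu_n^{(k)}\in X^{1/2-2n-k}\quad\text{for all }n\geq0,\ k\geq0 .
\end{equation}
Fix $n\geq0$, and suppose that the functions $\nu_m$ with $m<n$ have been
constructed and satisfy (\ref{symbol}) for all $k$. We argue by induction
on $k$.

\medskip

{\bf Step 1. The case $k=0$.} If $n=0$, only the decay at $-\infty$ has
to be checked. By (\ref{P2}), $M_0\nu_0=2\nu_0^3$. Hence Lemma
\ref{decay} improves a bound $\nu_0=\mathcal{O}(|y|^{-j})$ at $-\infty$
to $\nu_0=\mathcal{O}(|y|^{-3j-1})$. Starting from $j=0$ and iterating,
we get $\nu_0\in X^{1/2}$.

If $n\geq1$, then $F_n$ is smooth and belongs to $X^{3/2-2n}\subset
L^\infty(\R)$. The constants $-\|F_n\|_{L^\infty}/W_{\min}$ and
$\|F_n\|_{L^\infty}/W_{\min}$ are a sub- and a supersolution of
(\ref{nun}). Proposition \ref{propSS} gives a smooth bounded solution
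$\nu_n$, and $\nu_n\in X^{1/2-2n}$ by Lemma \ref{decay}.

\medskip

{\bf Step 2. The case $k\geq1$.} All derivatives of $\nu_n$ are tempered.
This follows for $\nu_n''$ from (\ref{hierarchy}), for $\nu_n'$ by
integration, and for the higher derivatives by differentiating
(\ref{hierarchy}) repeatedly. After $k$ differentiations,
(\ref{hierarchy}) reads
$$
M_0\nu_n^{(k)}=k\nu_n^{(k-1)}-4y\nu_{n-1}^{(k+2)}-(4k+2d)\nu_{n-1}^{(k+1)}
-\sum\frac{k!}{k_1!\,k_2!\,k_3!}\,
\nu_{n_1}^{(k_1)}\nu_{n_2}^{(k_2)}\nu_{n_3}^{(k_3)} .
$$
The sum runs over $n_1+n_2+n_3=n$ and $k_1+k_2+k_3=k$, with no pair
$(n_i,k_i)$ equal to $(n,k)$. The three omitted terms add up to
$3\nu_0^2\nu_n^{(k)}$ and are part of the left-hand side. Every
derivative on the right is covered by the induction hypotheses, and every
term there belongs to $X^{3/2-2n-k}$. Lemma \ref{decay} gives
(\ref{symbol}), and the induction is complete.

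\medskip

For $n\geq1$, (\ref{symbol}) shows that $\nu_n^{(k)}\in X^{-3/2}\subset
L^2(\R)$ for all $k$, so $\nu_n\in H^\infty(\R)$. The difference $w$ of two
solutions of (\ref{nun}) in $H^\infty(\R)$ tends to zero at $\pm\infty$
and satisfies $4w''=W_0w$. Since $W_0>0$, it has neither a positive
maximum nor a negative minimum. Hence $w=0$.

\subsection{Construction of $\eta_\eps$}

For a Gaussian $g(x)=c\,e^{-a|x|^2}$, we have
$$
P_\eps(g)=\big[(1-4a^2\eps^2)|x|^2+2ad\eps^2-1+g^2\big]\,g .
$$
If $a=1/(2\eps)$ and $c=\sqrt{1-d\eps}$, the bracket equals
$g^2-c^2\leq0$. If $a=1/4$ and $c=1$, it is at least
$|x|^2/2-1+e^{-|x|^2/2}\geq0$. The first Gaussian lies below the second,
so Proposition \ref{propSS} gives a smooth solution $\eta_\eps$ of
(\ref{GP}) with
\begin{equation}
\label{gauss}
\sqrt{1-d\eps}\;e^{-|x|^2/(2\eps)}\leq\eta_\eps(x)\leq e^{-|x|^2/4},
\quad x\in\R^d .
\end{equation}
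By (\ref{gauss}) and (\ref{GP}), both $\eta_\eps$ and $\Delta\eta_\eps$
belong to $L^2(\R^d)$. Thus $\eta_\eps\in H^2(\R^d)$, its energy is
finite, and it is a ground state.

The next lemma, proved in Section 5, gives both the uniqueness of the
ground state and the bound on the remainder.

\begin{lem}
\label{comparison}
Let $u,v\in\mathcal{C}^2(\R^d)$ satisfy $P_\eps(u)\leq0\leq P_\eps(v)$ on
$\R^d$. Assume that $v>0$ on $B$ and that
$\limsup_{|x|\to\infty}u\leq0\leq\liminf_{|x|\to\infty}v$. Then $u\leq v$
on $\R^d$.
\end{lem}

Any ground state belongs to $L^2(\R^d)$, because its energy is finite,
and is subharmonic outside $B$, by (\ref{GP}). The mean value inequality
on balls of radius one shows that it tends to zero at infinity. Lemma
\ref{comparison} therefore applies to any two ground states, in either
order, and they coincide.

Since (\ref{GP}) is invariant under orthogonal transformations,
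$\eta_\eps$ is radial, and (\ref{scaling}) defines a function $\nu_\eps$
on $J_\eps$. It is smooth up to the endpoint $y=\delta^{-1}$. Indeed,
$h(r)=\eta_\eps(r,0,\dots,0)$ is smooth and even on $\R$, and
$\partial_y=-\frac{\delta}{2r}\partial_r$ preserves the class of smooth
even functions, because $h'(r)/r=\int_0^1h''(tr)\,dt$. By (\ref{PQ}),
$Q_\eps(\nu_\eps)=0$ on $J_\eps$.

\subsection{Estimate of $R_{N,\eps}$}

Define $R_{N,\eps}=\delta^{-N-1}(\nu_\eps-U)\in\mathcal{C}^\infty(J_\eps)$.
Then (\ref{expansion}) holds, and (\ref{req}) follows from
(\ref{identity}). As $|x|\to\infty$, $y(x)$ tends to $-\infty$
quadratically, so (\ref{symbol}) shows that each $\nu_n\circ y$ is a
Schwartz function on $\R^d$. Since $\eta_\eps\in H^2(\R^d)$, we obtain
$R_{N,\eps}\circ y\in H^2(\R^d)$. Only the uniform bound remains.

By (\ref{symbol}), the functions $y\nu_N''$, $\nu_N'$ and all the triple
products in $G$ belong to $X^{-1/2}$. Hence $|G|\leq A_N$ on $\R$, with
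$A_N$ independent of $\eps$. Likewise, $\nu_n$ and $\nu_m\nu_n$ are
bounded for $m\geq0$ and $n\geq1$, whereas $\nu_0\lesssim\delta^{-1/2}$ on
$J_\eps$. Therefore
\begin{equation}
\label{U}
|U-\nu_0|\lesssim\delta,\qquad |U^2-\nu_0^2|\lesssim\delta,\qquad
\delta^{N+1}|U|\lesssim\delta^{1/2}\qquad\text{on }J_\eps .
\end{equation}
Put $C_N=(A_N+1)/W_{\min}$. By (\ref{U}), there is $\eps_N\in(0,1/d)$ such
that, for $0<\eps<\eps_N$,
$$
|F_{N,\eps}(y,\pm C_N)|\leq A_N+1\leq C_NW_0(y)\ \text{ on }J_\eps,
\qquad U\geq\tfrac12\nu_0(0)>0\ \text{ on }[0,\delta^{-1}].
$$
Taking the constants $R=\pm C_N$ in (\ref{identity}) and using
(\ref{PQ}), we see that
$$
u_\pm(x):=\eps^{1/3}\big(U(y(x))\pm C_N\delta^{N+1}\big)
\quad\text{satisfy}\quad P_\eps(u_-)\leq0\leq P_\eps(u_+)\ \text{ on }\R^d .
$$
Moreover, $u_+>0$ on $B$, and $u_\pm\to\pm C_N\eps^{1/3}\delta^{N+1}$ as
$|x|\to\infty$. Lemma \ref{comparison}, applied to the pairs
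$(u_-,\eta_\eps)$ and $(\eta_\eps,u_+)$, gives $u_-\leq\eta_\eps\leq u_+$.
This says that $|R_{N,\eps}|\leq C_N$ on $J_\eps$, and Theorem \ref{main}
is proved. \qed

\section{Proof of Lemma \ref{positivity}}

By (\ref{bc}), $2\nu_0^2(y)-y\to+\infty$ as $y\to\pm\infty$, so this
function attains its minimum at some point $y_*$. Put
$m=\nu_0^2(y_*)>0$, and suppose for contradiction that $y_*\geq2m$. At
$y_*$, the first derivative $4\nu_0\nu_0'-1$ vanishes, and the second
derivative $4(\nu_0')^2+\nu_0^2(\nu_0^2-y)$ is nonnegative. Hence
\begin{equation}
\label{min}
\frac{\nu_0'(y_*)}{\nu_0(y_*)}=\frac1{4m},\qquad
\frac1{4m^2}\geq y_*-m\geq m .
\end{equation}
We compare $\nu_0$ with the Gaussian
$$
\psi(y)=\exp\Big(\frac{s}{4m}-\frac{ms^2}{4}\Big),\qquad s=y-y_* .
$$
For $s<0$, (\ref{min}) and the monotonicity of $\nu_0$ give
$$
\frac{4\psi''}{\psi}=\frac1{4m^2}-2m-s+m^2s^2>-m-s,\qquad
\frac{4\nu_0''}{\nu_0}=\nu_0^2-y\leq m-y_*-s\leq-m-s .
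$$
The Wronskian $w=\nu_0\psi'-\nu_0'\psi$ thus satisfies
$w'=\nu_0\psi''-\nu_0''\psi>0$ on $(-\infty,y_*)$. By (\ref{min}),
$w(y_*)=0$. On $(-\infty,0]$, $\nu_0$ is positive, increasing and, by
(\ref{P2}), convex, so $\nu_0$ and $\nu_0'$ are bounded there. Hence
$w(y)\to0$ as $y\to-\infty$ as well, which is impossible for a strictly
increasing function.

We conclude that $2\nu_0^2>y$ on $\R$. It follows that $W_0>y/2$ for
$y\geq0$, while $W_0>|y|$ for $y\leq0$ by definition. Being continuous,
positive and divergent at $\pm\infty$, $W_0$ has a positive minimum. \qed

\section{Proof of Lemma \ref{decay}}

We use only the bound $W_0\geq|y|/2$, which is invariant under
$y\mapsto-y$, so it suffices to treat $y\to+\infty$. If $L\geq8$ is large
enough, then for $y\geq L$,
$$
M_0\,y^{\alpha-1}=W_0\,y^{\alpha-1}-4(\alpha-1)(\alpha-2)y^{\alpha-3}
\geq\tfrac14y^\alpha,\qquad M_0\,e^y=(W_0-4)e^y\geq0 .
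$$
Choose $C$ such that $|M_0u|\leq\frac14Cy^\alpha$ on $[L,\infty)$ and
$|u(L)|\leq CL^{\alpha-1}$. For $\sigma>0$ and either sign, the function
$$
w=Cy^{\alpha-1}+\sigma e^y\pm u
$$
satisfies $M_0w\geq0$ on $[L,\infty)$ and $w(L)\geq0$. It tends to
$+\infty$ as $y\to+\infty$, because $u$ is tempered. At a negative
interior minimum we would have $M_0w=-4w''+W_0w<0$. Hence $w\geq0$ on
$[L,\infty)$. Letting $\sigma\to0$ gives $|u(y)|\leq Cy^{\alpha-1}$ for
$y\geq L$. \qed

\section{Proof of Lemma \ref{comparison}}

We first note that an inequality on $B$ extends to the whole space. If
$w_1,w_2\in\mathcal{C}^2(\R^d)$ satisfy $P_\eps(w_1)\leq P_\eps(w_2)$ and
$\liminf_{|x|\to\infty}(w_2-w_1)\geq0$, then
\begin{equation}
\label{extend}
w_1\leq w_2\ \text{ on }B\quad\Longrightarrow\quad
w_1\leq w_2\ \text{ on }\R^d .
\end{equation}
Otherwise $w_2-w_1$ would attain a negative minimum at a point $x$ with
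$|x|>1$. At this point $\Delta(w_2-w_1)\geq0$, and
$z\mapsto(|x|^2-1)z+z^3$ is strictly increasing on $\R$, so we would have
$P_\eps(w_2)<P_\eps(w_1)$.

Applying (\ref{extend}) to the pair $(0,v)$ gives $v\geq0$ on $\R^d$. Let
$t=\max_B(u/v)$, attained at $x_0\in B$, and suppose that $t>1$. Then
\begin{equation}
\label{tv}
P_\eps(tv)=tP_\eps(v)+(t^3-t)v^3\geq0\geq P_\eps(u)\quad\text{on }\R^d,
\end{equation}
and the first inequality is strict at $x_0$. By (\ref{extend}), $tv-u\geq0$
on $\R^d$. Since $tv-u$ vanishes at $x_0$, it has a minimum there, and
$$
P_\eps(tv)(x_0)-P_\eps(u)(x_0)=-\eps^2\Delta(tv-u)(x_0)\leq0 .
$$
This contradicts the strict inequality in (\ref{tv}). Hence $t\leq1$,
that is, $u\leq v$ on $B$. A last application of (\ref{extend}) gives
$u\leq v$ on $\R^d$. \qed

\begin{thebibliography}{GKSV}

\bibitem[BO]{BO} H. \textsc{Brezis} and L. \textsc{Oswald},
\textit{Remarks on sublinear elliptic equations},
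Nonlinear Anal. {\bf 10}, 55--64 (1986).

\bibitem[DPS]{DPS} F. \textsc{Dalfovo}, L. \textsc{Pitaevskii} and
S. \textsc{Stringari}, \textit{Order parameter at the boundary of a
trapped Bose gas}, Phys. Rev. A {\bf 54}, 4213--4217 (1996).

\bibitem[DH]{DH} M. \textsc{Duits} and D. \textsc{Holcomb},
\textit{A double scaling limit for the d-PII equation with boundary
conditions}, arXiv:2304.02918 (2023).

\bibitem[FIKN]{FIKN} A.S. \textsc{Fokas}, A.R. \textsc{Its},
A.A. \textsc{Kapaev} and V.Yu. \textsc{Novokshenov},
\textit{Painlev\'e Transcendents: The Riemann--Hilbert Approach},
Math. Surveys Monogr. {\bf 128}, AMS, Providence (2006).

\bibitem[G]{G} C. \textsc{Gallo}, \textit{Expansion of the energy of the
ground state of the Gross--Pitaevskii equation in the Thomas--Fermi
limit}, arXiv:1205.2975 (2012).

\bibitem[GP]{GP} C. \textsc{Gallo} and D. \textsc{Pelinovsky},
\textit{On the Thomas--Fermi ground state in a harmonic potential},
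Asymptot. Anal. {\bf 73}, 53--96 (2011); arXiv:0911.3913.

\bibitem[GKSV]{GKSV} R. \textsc{Goh}, T.J. \textsc{Kaper},
A. \textsc{Scheel} and T. \textsc{Vo}, \textit{Fronts in the wake of a
parameter ramp: slow passage through pitchfork and fold bifurcations},
arXiv:2212.09131 (2022).

\bibitem[HM]{HM} S.P. \textsc{Hastings} and J.B. \textsc{McLeod},
\textit{A boundary value problem associated with the second Painlev\'e
transcendent and the Korteweg--de Vries equation},
Arch. Ration. Mech. Anal. {\bf 73}, 31--51 (1980).

\bibitem[IM]{IM} R. \textsc{Ignat} and V. \textsc{Millot},
\textit{The critical velocity for vortex existence in a two-dimensional
rotating Bose--Einstein condensate},
J. Funct. Anal. {\bf 233}, 260--306 (2006).

\bibitem[KS]{KS} G. \textsc{Karali} and C. \textsc{Sourdis},
\textit{The ground state of a Gross--Pitaevskii energy with general
potential in the Thomas--Fermi limit},
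Arch. Ration. Mech. Anal. {\bf 217}, 439--523 (2015); arXiv:1205.5997.

\bibitem[Kr]{Kr} M.A. \textsc{Krasnosel'skii},
\textit{Positive Solutions of Operator Equations},
Noordhoff, Groningen (1964).

\bibitem[Ne]{Ne} N.N. \textsc{Nefedov}, \textit{The method of differential
inequalities for some classes of nonlinear singularly perturbed problems
with internal layers}, Differ. Equ. {\bf 31}, 1077--1085 (1995).

\bibitem[Ni]{Ni} W.-M. \textsc{Ni}, \textit{On the elliptic equation
$\Delta u+K(x)u^{(n+2)/(n-2)}=0$, its generalizations, and applications
in geometry}, Indiana Univ. Math. J. {\bf 31}, 493--529 (1982).

\bibitem[Sa]{Sa} D.H. \textsc{Sattinger}, \textit{Monotone methods in
nonlinear elliptic and parabolic boundary value problems},
Indiana Univ. Math. J. {\bf 21}, 979--1000 (1972).

\bibitem[Sh]{Sh} Z. \textsc{Shen}, \textit{$L^p$ estimates for
Schr\"odinger operators with certain potentials},
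Ann. Inst. Fourier {\bf 45}, 513--546 (1995).

\end{thebibliography}

\end{document}
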